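\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand\To{\Rightarrow}
\newcommand\wk{\to_{\mathrm w}}
\newcommand\st{\to_{\mathrm s}}
\newcommand\I[1]{[\![#1]\!]}
\newcommand\nf{{\downarrow}}
\newcommand\FV{\mathrm{FV}}
\newcommand\SN{\mathrm{SN}}
\newcommand\Acc{\mathrm{Acc}}
\newcommand\dom{\mathrm{dom}}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\ms{\mathsf}
\newcommand\f{\ms f}
\newcommand\g{\ms g}
\newcommand\kk{\ms k}
\newcommand\eps{\varepsilon}

\begin{document}

\title{A computability closure for rewriting on $\lambda$-terms\\
modulo $\beta\eta$-matching and equations with binders}
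\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a termination criterion for rewriting on simply typed $\lambda$-terms that covers matching modulo $\beta\eta$ and rewriting modulo an equational theory together. It corrects and generalizes the two criteria that Blanqui gave for these features taken separately. Left-hand sides need not be patterns and may contain defined symbols. Every argument of a bound variable may be used in the right-hand side. Equations may bind variables, may be non-linear, and need not commute with $\beta$-reduction. As an application, we show that a monotone interpretation of the equational part of a system is enough when the other rules are structurally recursive.
\end{abstract}

\section{Introduction}

We study the termination of rewriting on simply typed $\lambda$-terms when rules are matched modulo $\beta\eta$ and, at the same time, terms are considered modulo a set of equations.

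Both features appear as soon as one computes with expressions that contain binders. A rule for the derivative of $\lambda x\,F[x]\times G[x]$ needs higher-order matching, and its product is normally associative, commutative and distributive. The rules computing prenex normal forms are used modulo the equation
\[\forall(\lambda x\,\forall(\lambda y\,P[x,y]))=\forall(\lambda y\,\forall(\lambda x\,P[x,y])).\]
Blanqui, Jouannaud and Okada \cite{BJO02} mention this equation, and associativity with commutativity (AC), as cases to which their termination criterion remained to be extended.

That criterion rests on the computability method of Tait and Girard \cite{Tai67,GLT89}. It asks that each right-hand side belong to the \emph{computability closure} of the left-hand side, that is, be obtained from its arguments by operations that preserve computability. The work closest to ours falls into three groups.

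\begin{description}
\item[Higher-order matching.] The closure was adapted to Miller's patterns \cite{Mil91} in \cite{Bla00,Bla07}. Theorem 8 of \cite{Bla16} treats matching modulo $\beta\eta$ on terms that need not be normal. It requires $\beta$- and $\eta$-complete rules, and patterns with no defined symbol and no applied bound variable. Static dependency pairs \cite{SKB11,FK19} allow defined symbols and analyze recursive calls more finely, and Hamana \cite{Ham22} uses the closure to obtain a modularity theorem for second-order rules. In \cite{Bla00,SKB11,FK19}, an argument of a bound variable $x$ is accessible only if $x$ does not occur in it. The proofs in \cite{Bla00,SKB11} replace $x$ by a projection, which is well typed in special cases only, and \cite{FK19} adds a condition on sorts.

\item[Equations.] With syntactic matching, termination of rewriting on equivalence classes was claimed in \cite{Bla03}. The claim is withdrawn in \cite{Bla07}, where equations are applied only inside the redex. Theorem 7 of \cite{Bla16} returns to classes, for neutral equations that commute with $\beta$-reduction. Walukiewicz \cite{Wal98} gives an AC-compatible ordering on normal terms. For first-order terms, dependency pairs are available for equational and relative termination \cite{GK01,INVY17}.

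\item[Other methods.] The path orderings of \cite{JR15,NM25} accept arbitrary left-hand sides, on normal terms and without equations. Van de Pol's monotone functionals \cite{Pol96} can accommodate equations, but the whole system has to be interpreted.
\end{description}

Our main result, Theorem \ref{thm-main}, replaces Theorems 7 and 8 of \cite{Bla16} by a single statement. These two theorems are incorrect as stated, because their ordering on calls is not required to be compatible with matching or with equations (Section \ref{sec-measure}). We repair this, and go further in four ways.

\begin{enumerate}
\item We prove that no sequence of $\beta$-reductions, $\eta$-conversions, equational steps and rewrite steps contains infinitely many rewrite steps. The hypotheses of commutation, neutrality and completeness disappear, and so do the restrictions on the arguments of left-hand sides.
\item All the arguments of a bound variable are accessible, whatever their type and even if the variable occurs in them. The proof uses auxiliary symbols, each of which diverges on one given term. This also enlarges the class of systems for which static dependency pairs are sound (Corollary \ref{cor-chain}).
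\item The closure accepts recursion on non-strictly positive types. The idea comes from size-based termination \cite{Abe04,Bla18}, but types carry no annotation.
\item We give a concrete way to meet the conditions on equations (Theorem \ref{thm-concrete}). It covers AC, distributivity and the commutation of quantifiers, in the presence of arbitrary structurally recursive higher-order rules.
\end{enumerate}

Section \ref{sec-def} fixes the notations and analyzes rewriting modulo $\eta$. Section \ref{sec-comp} defines computability. Section \ref{sec-cc} builds the closure step by step and proves the main theorem. Section \ref{sec-ex} gives measures and examples, and Section \ref{sec-app} transfers the results to other frameworks.

\section{Definitions and notations}
\label{sec-def}

\subsection{Terms}

Types are built from \emph{sorts}, or base types, with $\To$. Variables and function symbols carry a type. Each symbol $\f:T_1\To\dots\To T_m\To B$ of the signature $\cF$, where $B$ is a sort, has an arity $n\le m$, and is \emph{saturated} if $n=m$. Terms are the well-typed expressions formed with $x$, $\lambda x\,t$, $tu$ and $\f(t_1,\dots,t_n)$, up to $\alpha$-equivalence. We write $\f\vec t$ for $\f(t_1,\dots,t_n)t_{n+1}\dots t_k$ and say that this term is \emph{headed} by $\f$. Taking all arities equal to $0$ gives the curried terms of \cite{Bla16}. For every type $T$, we assume that $\cF$ contains a symbol $\bullet:T$ of arity $0$ that occurs in no rule.

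Substitutions preserve types and may have an infinite domain. We use the standard facts that $\beta$-, $\eta$- and $\beta\eta$-reduction terminate and are confluent, and that $\eta$-conversion preserves free variables. The $\eta$-normal form of $t$ is $t\nf$.

\subsection{Meta-terms and valuations}

The variables of each type are split into two infinite sets, the \emph{local} variables and the others. \emph{Meta-terms} are formed like terms, from local variables only, with the additional construction $Z[t_1,\dots,t_n]$. Here $Z$ is a meta-variable with fixed argument and result types \cite{KOR93}. We write $Z$ for $Z[\,]$.

A \emph{rule} $l\to r$ is a pair of meta-terms of the same type and without free variables, such that $l$ is headed by a symbol and contains every meta-variable of $r$. Nothing is assumed about the arguments of $l$.

\begin{dfn}[Valuation]
A \emph{valuation} is a type-preserving map $\rho$ from meta-terms to terms that commutes with the four term constructions and has the following property. For each $Z$, there is a term $\lambda\vec y\,a_Z$ without free local variables such that $\rho(Z[\vec t\,])$ is a $\beta$-reduct of $a_Z\{\vec y\mapsto\rho(\vec t)\}$, in zero or more steps, and is equal to it when $\vec t$ are variables. The valuation is \emph{closed} if all the terms $\lambda\vec y\,a_Z$ are closed.
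\end{dfn}

An \emph{instance} of $l\to r$ is a pair $(\rho(l)\sigma,\rho(r)\sigma)$, where $\sigma$ is a substitution and $\rho$ is a valuation such that $\FV(\rho(r))\subseteq\FV(\rho(l))$. We will see in Section \ref{sec-main} that this inclusion always holds for the rules that we accept. A closed instance has the form $(\rho'(l),\rho'(r))$ with $\rho'$ closed. To obtain $\rho'$, compose $\rho$ with the substitution that agrees with $\sigma$ on $\FV(\rho(l))$ and maps the other non-local variables to $\bullet$.

\subsection{Rewriting}

Let $Q$ be a set of pairs $(l',r')$ of terms of equal type. Assume that $Q$ is stable by substitution, that every $l'$ is headed by a symbol, and that $\FV(r')\subseteq\FV(l')$. We write $t\to_Q u$ if $t=_\eta C[l']$ and $u=_\eta C[r']$ for some context $C$ and some $(l',r')\in Q$. A \emph{$\beta$-step} is defined in the same way from the pairs $((\lambda x\,s)v,s\{x\mapsto v\})$.

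We fix two sets of rules $\cR$ and $\cS$. The steps given by the instances of $\cR$ are \emph{strict} ($\st$). The steps given by the instances of $\cS$, and the $\beta$-steps, are \emph{weak} ($\wk$). We let ${\to}={\st}\cup{\wk}$. These relations are stable by context and substitution, and create no free variable. For rewriting modulo a set of equations $\cE$, one takes $\cS=\cE\cup\cE^{-1}$. A symbol is \emph{undefined} if it heads no left-hand side.

Let $\SN$ be the set of terms from which no sequence of steps contains infinitely many strict steps. The \emph{height} of $t\in\SN$ is the ordinal $h(t)=\sup\{h(u)+1\mid t\wk^*\cdot\st u\}$. Weak steps do not increase it, and strict steps decrease it.

\subsection{Steps from an $\eta$-normal form}

Given $Q$ as above, write $s\blacktriangleright r$ if there are distinct variables $\vec x$ not free in $s$, and $(l',r')\in Q$, such that $s\vec x=_\eta l'$ and $r=_\eta\lambda\vec x\,r'$. This relation is included in $\to_Q$ and is stable by $=_\eta$ on both sides. If $vx\blacktriangleright r$ and $x\notin\FV(v)$, then $v\blacktriangleright\lambda x\,r$. If $s\blacktriangleright r$ and $s$ is $\eta$-normal, then $s\vec x=l'\nf$, so $s$ is headed by a symbol. The relation $\blacktriangleright$ plays the role of the $\eta$-completion of \cite{Bla16}, and the next lemma uses the same case analysis.

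\begin{lem}
\label{lem-proj}
\begin{enumerate}
\item If $t\to_Q u$, then $t\nf=C[s]$ and $u=_\eta C[r]$ for some $C$ and some $s\blacktriangleright r$.
\item If there is a $\beta$-step from $t$ to $u$, then either $t=_\eta u$, or contracting some $\beta$-redex of $t\nf$ gives a term $\eta$-equivalent to $u$.
\end{enumerate}
\end{lem}

\begin{proof}
By definition, the conclusion holds with some $t'=_\eta t$ in place of $t\nf$. It is therefore enough to show that it is preserved when an $\eta$-redex $\lambda x\,vx$ of $t'$ is contracted. Let $s$ be the subterm that is rewritten. The case of disjoint positions is clear. If $s$ lies in $v$, then the abstraction is still an $\eta$-redex after the step, since no free variable is created. The remaining cases are as follows.
\begin{enumerate}
\item If the $\eta$-redex lies in $s$, we use the stability of $\blacktriangleright$ by $=_\eta$. If $s=vx$, we use $v\blacktriangleright\lambda x\,r$. The case $s=x$ is impossible.
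\item Let $s=(\lambda y\,b)e$. If the $\eta$-redex lies in $b$ or $e$, then $s$ remains a $\beta$-redex, with an $\eta$-equivalent contractum. If the $\eta$-redex is $\lambda y\,b$, or if $s=vx$, then the two contractions have the same result, so $t=_\eta u$.\qedhere
\end{enumerate}
\end{proof}

From now on, \emph{we identify $\eta$-equivalent terms}. A $\beta$-step from a term to itself is \emph{trivial}. For $t=(\lambda x\,s)u\vec v$, we write $t^\circ=s\{x\mapsto u\}\vec v$.

\begin{lem}
\label{lem-inv}
\begin{enumerate}
\item A non-trivial step from $\f t_1\dots t_n$ is either a step of the same kind in one argument, or a \emph{head step}. The result of a head step is $(\lambda\vec x\,r')t_{k+1}\dots t_n$, where $\vec x$ are distinct fresh variables and $(\f t_1\dots t_k\vec x,r')$ is an instance.
\item Let $t=(\lambda x\,s)u\vec v$ with $t\neq t^\circ$. Then $t$ is not headed by a symbol. A non-trivial step from $t$ is either the $\beta$-step to $t^\circ$, or a step of the same kind in one of $s,u,\vec v$.
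\item Either $s=s_0x$ with $x\notin\FV(s_0)$, or every non-trivial step from $\lambda x\,s$ is a step of the same kind in $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem-proj}. In (1), the $\eta$-normal form is $\f(\vec t\nf)$. In (2), the hypothesis $t\neq t^\circ$ excludes that $s=s_0x$ with $x\notin\FV(s_0)$, so $t\nf=(\lambda x\,s\nf)(u\nf)(\vec v\nf)$. The same remark gives (3).
\end{proof}

\begin{lem}
\label{lem-sn}
\begin{enumerate}
\item Let $t=(\lambda x\,s)u\vec v$. If $t\to^*\f\vec t$, then $t^\circ\to^*\f\vec t$. If $t^\circ,u\in\SN$, then $t\in\SN$.
\item If $s\in\SN$, then $\lambda x\,s\in\SN$. If $\g$ is undefined and $\vec t\in\SN$, then $\g\vec t\in\SN$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem-inv}, a sequence from $t$ rewrites inside $s,u,\vec v$ until it reaches a term $s'\{x\mapsto u'\}\vec v\,'$, where $s',u',\vec v\,'$ are reducts of $s,u,\vec v$. This term is a reduct of $t^\circ$, and no earlier term is headed by a symbol. If no such term is reached, we use that $s,\vec v\in\SN$, which follows from $t^\circ\in\SN$.

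(2) A sequence from $\lambda x\,s$ rewrites inside $s$ until it reaches a term $\lambda x\,s_0x=s_0$. This term is in $\SN$ because $s_0x$ is. A sequence from $\g\vec t$ rewrites inside $\vec t$ only.
\end{proof}

\section{Computability}
\label{sec-comp}

\subsection{Guards}

We first enlarge the signature in $\omega$ stages. At each stage, for every sort $B$ and every closed term $a:T$ built so far, we add a saturated symbol $\kk_a:T\To B\To B$, called a \emph{guard}. The term $a$ is an index and not a subterm. For all terms $t$ and $u$, we add the instances
\[\kk_a(t,u)\wk u\qquad\text{and}\qquad\kk_a(a,u)\st\kk_a(a,u).\]
They are stable by substitution because $a$ is closed. Hence Lemmas \ref{lem-proj} to \ref{lem-sn} still apply.

From now on, terms, steps and $\SN$ refer to the enlarged system, and valuations may produce guards. Guards are defined symbols. They do not belong to $\cF$ and do not occur in meta-terms. The enlarged system does not terminate, but we only have to show that the terms over $\cF$ belong to $\SN$.

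The \emph{erasure} $e(t)$ is obtained by replacing every $\kk_a(u,v)$ in $t$ by $v$. It commutes with substitution, and $t\wk^*e(t)$.

\subsection{Interpretation of types}

We assign to every sort an ordinal, its \emph{level}. A sort occurs positively in itself, and polarities are reversed on the left of $\To$. For every $\f:\vec T\To B$ in $\cF$, we choose a set $\Acc(\f)$ of \emph{accessible} positions. We require, for $i\in\Acc(\f)$, that every sort occurring in $T_i$ either has a smaller level than $B$, or has the same level and occurs only positively in $T_i$. Guards and the symbols $\bullet$ have no accessible position.

We follow the fixpoint construction of \cite{Men91,BJO02,Bla16}, but on closed terms. Given sets $X_B$ of closed terms, let $\I B^X=X_B$, and let $\I{T\To U}^X$ be the set of closed terms $t:T\To U$ such that $tu\in\I U^X$ for all $u\in\I T^X$.

Sorts are interpreted by induction on their level. The lower levels being fixed, consider the following operator on families $X$ indexed by the sorts of level $\ell$:
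\[\Phi(X)_B=\{t:B\text{ closed}\mid t\in\SN,\text{ and }t_i\in\I{T_i}^X\text{ whenever }t\to^*\f\vec t,\ \f:\vec T\To B,\ i\in\Acc(\f)\}.\]
It is monotone by positivity. Its least fixpoint is the union of the families $X^\alpha=\bigcup_{\gamma<\alpha}\Phi(X^\gamma)$, and we take it as the interpretation of these sorts.

We write $\I T$ for the resulting sets and call their elements \emph{computable}. The \emph{rank} of a computable term $t$ of a sort $B$ of level $\ell$ is $\|t\|=(\ell,\alpha)$, where $\alpha$ is least such that $t\in\Phi(X^\alpha)_B$. Ranks are ordered lexicographically. A closed term $u:\vec V\To D$, with $D$ a sort, is \emph{computable below $\kappa$} if $u\vec v$ is computable for all computable $\vec v:\vec V$ whose members of base type have rank less than $\kappa$. A computable term is computable below every $\kappa$.

\begin{lem}
\label{lem-comp}
\begin{description}
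\item[(C1)] A closed term $t$ of base type is computable iff $t\in\SN$ and $t_i$ is computable whenever $t\to^*\f\vec t$ and $i\in\Acc(\f)$.
\item[(C2)] Computable terms are in $\SN$, and every $\bullet$ is computable. Steps preserve computability and do not increase ranks.
\item[(C3)] Let $t=(\lambda x\,s)u\vec v$ be closed, with $u\in\SN$ and $t^\circ$ computable. Then $t$ is computable, and $\|t\|=\|t^\circ\|$ if $t$ is of base type. Hence a closed $\lambda x\,s$ is computable if $s\{x\mapsto u\}$ is so for all computable $u$.
\item[(C4)] Let $t=\f\vec t$ be computable and of base type, and let $i\in\Acc(\f)$. If $\vec u$ are computable below $\|t\|$ and $t_i\vec u$ is of base type, then $t_i\vec u$ is computable and $\|t_i\vec u\|<\|t\|$.
\item[(C5)] Let $Y$ be a set of closed terms of base type. Assume, for every $t\in Y$, that the accessible arguments of $t$ (if any) are computable, that every weak step from $t$ leads to $Y$ or to a computable term, and that every strict step from $t$ leads to a computable term. Then all the elements of $Y$ are computable.
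\end{description}
\end{lem}

\begin{proof}
(C1) is the fixpoint equation.

(C2) The first two claims are proved together by induction on types. If $t$ is computable, then so is $t\vec\bullet$, hence $t\in\SN$. If $\vec t$ are computable, then a term $\bullet\,\vec t$ of base type is computable by Lemma \ref{lem-sn} and (C1). The last claim holds because every $\Phi(X)_B$ is closed under steps.

(C3) At base type, Lemma \ref{lem-sn} shows that $t^\circ\in\Phi(X)_B$ implies $t\in\Phi(X)_B$, and the converse holds since $t\to t^\circ$. At other types, apply $t$ to computable arguments.

(C4) Let $\|t\|=(\ell,\alpha)$, $X=X^\alpha$ and $T_i=\vec U\To C$. Since $t_i\in\I{T_i}^X$, it suffices to show that $u_k\in\I{U_k}^X$ for all $k$. Write $U_k=\vec V\To D$. This occurrence of $D$ is negative in $T_i$, so $D$ has level less than $\ell$ and $\I D^X=\I D$. The sorts of level $\ell$ occur only positively in $\vec V$, so all $\vec v\in\I{\vec V}^X$ are computable, and those of base type have rank less than $\|t\|$. Thus $u_k\vec v\in\I D^X$.

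(C5) A sequence from an element of $Y$ consists of weak steps within $Y$ until it reaches a computable term. We conclude by (C1).
\end{proof}

\begin{lem}
\label{lem-undef}
\begin{enumerate}
\item Let $\g$ be undefined and $\g\vec t$ be closed and of base type. If $\vec t\in\SN$ and the accessible $t_i$ are computable, then $\g\vec t$ is computable.
\item If $t$ and $u$ are computable and $a$ is \emph{not} computable, then $\kk_a(t,u)$ is computable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from Lemmas \ref{lem-inv} and \ref{lem-sn}, (C1) and (C2). For (2), the reducts of $t$ are computable, hence distinct from $a$. So a sequence from $\kk_a(t,u)$ rewrites inside $t$ and $u$ until it reaches a reduct of $u$. We conclude by (C1).
\end{proof}

A sort is \emph{basic} if all its closed terms in $\SN$ are computable. By (C1), this is the case when no symbol with this output sort has an accessible position. Without equations, first-order data types are basic too.

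\begin{lem}
\label{lem-basic}
Assume that $\cS=\emptyset$. Let $\mathcal B_0$ be a set of sorts such that every accessible argument of a symbol with output in $\mathcal B_0$ has its type in $\mathcal B_0$. Then the sorts of $\mathcal B_0$ are basic.
\end{lem}

\begin{proof}
Let $t\in\SN$ be closed and of a sort in $\mathcal B_0$. We proceed by induction on $h(t)$, and then on the size of the $\beta\eta$-normal form of $e(t)$. Let $t\to^*\f\vec t$ and $i\in\Acc(\f)$. Then $h(t_i)\le h(\f\vec t)\le h(t)$. If the sequence contains a strict step, the last inequality is strict. Otherwise $e(t)=_{\beta\eta}\f e(\vec t)$, so $e(t_i)$ has a smaller normal form than $e(t)$. In both cases $t_i$ is computable, and (C1) applies.
\end{proof}

\section{Rewriting modulo $\beta\eta$-matching and equations}
\label{sec-cc}

We assume from now on that the right-hand sides of $\cS$ are headed by symbols. Let $\cF_\cS$ be the set of symbols that head either side of a rule of $\cS$.

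\subsection{Measures}
\label{sec-measure}

\begin{dfn}[Measure]
A \emph{call} is a term $\f\vec t$ of base type with $\f\in\cF$ and $\vec t$ computable. A \emph{measure} is a map $\mu$ from calls to a well-ordered set such that:
\begin{description}
\item[(M1)] a step in an argument of a call does not increase $\mu$;
\item[(M2)] a strict step in an argument decreases $\mu$ when the head of the call is in $\cF_\cS$.
\end{description}
\end{dfn}

Measures replace the valid $\cF$-quasi-orderings of \cite{Bla16}. They will be evaluated on the terms actually matched. The following examples show that some change is necessary.\footnote{Statements of \cite{Bla16} are numbered as in its arXiv version.}

\begin{itemize}
\item Consider the rule $\f\,(\lambda x\,Fx)\,\ms a\to\f\,F\,\ms a$, of base type. It is $\beta$- and $\eta$-complete, and $F$ is a strict stable subterm of $\lambda x\,Fx$. So it satisfies the hypotheses of \cite[Theorem 8]{Bla16} with the subterm ordering. Yet, with matching modulo $\beta\eta$, the term $\f\,(\lambda x\,x)\,\ms a$ rewrites to itself.

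\item Take $\cR=\{\ms a\to\ms b\}$ and $\cE=\{\f\,\ms a=\f\,\ms b\}$, where $\f:A\To B$ and the sorts $A,B$ are incomparable. The hypotheses of \cite[Theorem 7]{Bla16} hold for the ordering that compares head symbols only, with $\f>\ms a>\ms b$. Yet $\f\,\ms a\to_\cR\f\,\ms b=_\cE\f\,\ms a$. Condition (M2) excludes this.

\item The ordering on alien subterms proposed for AC in \cite[Lemma 11]{Bla16} accepts the rules $\ms a+\ms a\to\ms s\,\ms a$ and $\ms s\,\ms a+z\to(\ms a+\ms a)+z$, which loop. The reason is that a step in an argument can increase the multiset of aliens. Condition (M1) excludes this.
\end{itemize}

\subsection{Valid judgments}

Fix a measure $\mu$ and a left-hand side $l=\f l_1\dots l_n$. A \emph{bound} $\Gamma$ is a finite partial map from local variables of base type to indices $i$ such that $l_i$ is of base type. Non-empty bounds will arise only from the operation of Section \ref{sec-cont}. An \emph{environment} for $l$ and $\Gamma$ is a triple $(\rho,\vec w,\theta)$ such that:
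\begin{itemize}
\item $\rho$ is a closed valuation and $\rho(l)\vec w$ is a call;
\item $\theta$ maps every local variable to a computable term;
\item $\|x\theta\|<\|\rho(l_{\Gamma(x)})\|$ for all $x\in\dom(\Gamma)$.
\end{itemize}

We write $l>_\Gamma\g\vec m$ if $\mu(\rho(l)\vec w)>\mu(\rho(\g\vec m)\theta\,\vec v)$ for all such environments and all $\vec v$ for which the second term is a call. For a rule $l\to r$ of $\cS$, we write $l\ge r$ if $\mu(\rho(l)\vec w)\ge\mu(\rho(r)\vec w)$ whenever $\rho$ is closed and both terms are calls.

\begin{dfn}[Valid judgment]
Let $t$ be a meta-term. The judgment $\Gamma\vdash_l t$ is \emph{valid} if $\rho(t)\theta$ is computable for every environment $(\rho,\vec w,\theta)$ such that all the calls of measure less than $\mu(\rho(l)\vec w)$ are computable.
\end{dfn}

\begin{thm}
\label{thm-valid}
Every term over $\cF$ is in $\SN$ if:
\begin{itemize}
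\item for every $l\to r\in\cR$, the judgment $\emptyset\vdash_l r$ is valid;
\item for every $l\to\g\vec m\in\cS$, we have $l\ge\g\vec m$ and every judgment $\emptyset\vdash_l m_j$ is valid.
\end{itemize}
\end{thm}

\begin{proof}
It suffices to show that all calls are computable. Indeed, an induction on $t$ using (C3) then shows that $t\theta$ is computable for every term $t$ over $\cF$ and every $\theta$ mapping all variables to computable terms. Taking $x\theta=\bullet$ gives $t\theta\in\SN$, hence $t\in\SN$.

We proceed by induction on the measure. So assume that the calls of measure less than $\alpha$ are computable. Consider a head step from a call $c=\f t_1\dots t_n$ of measure $\alpha$. By Lemma \ref{lem-inv}, its result is
\[d=(\lambda x_1\dots x_p\,r')\,t_{k+1}\dots t_{k+p}\,\vec w,\]
where $(\f t_1\dots t_k\vec x,r')$ is an instance. For computable $\vec u$, let
\[c(\vec u)=\f t_1\dots t_k\vec u\vec w\qquad\text{and}\qquad d(\vec u)=r'\{\vec x\mapsto\vec u\}\vec w.\]
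These two terms have the form $\rho(l)\vec w$ and $\rho(r)\vec w$, with $\rho$ closed.

If the rule is in $\cR$, then $d(t_{k+1},\dots,t_{k+p})$ is computable by validity, and so is $d$ by (C3). Thus \emph{strict head steps from calls of measure $\alpha$ lead to computable terms}. We now distinguish two cases.

\medskip\noindent
\emph{Calls headed by a symbol $\f\notin\cF_\cS$.} We use a second induction, on the natural (Hessenberg) sum $H$ of the heights of the arguments. Let $Y$ be the set of calls with head $\f$, measure $\alpha$ and sum $H$. A step in an argument increases neither the measure nor the sum, and decreases the sum if it is strict. There is no weak head step. So (C5) applies to $Y$.

\medskip\noindent
\emph{Calls headed by a symbol of $\cF_\cS$.} Let $X$ be the set of these calls of measure $\alpha$. Let $Y$ be the smallest set of closed terms of base type that contains $X$ and the computable terms, and contains $(\lambda x\,s)u\vec v$ whenever $u$ is computable and:
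\begin{enumerate}
\item[(a)] $s\{x\mapsto u'\}\vec v\in Y$ for all $u'$ such that $u\wk^*u'$;
\item[(b)] $s\{x\mapsto u''\}\vec v$ is computable for all $u''$ such that $u\wk^*\cdot\st u''$.
\end{enumerate}
We check the hypothesis of (C5) by induction on the definition of $Y$. It holds for computable terms by (C1) and (C2).

\begin{itemize}
\item Let $c\in X$. Its arguments are computable. Steps in the arguments are covered by (M1) and (M2), and strict head steps were treated above.

Consider a weak head step from $c$ to $d$, and let $\vec u$ be reducts of $t_{k+1},\dots,t_{k+p}$. By (M1), $\mu(c(\vec u))\le\alpha$. If the inequality is strict, then $c(\vec u)$ and its reduct $d(\vec u)$ are computable. By (M2), this is the case when a strict step was used to reach $\vec u$. If $\mu(c(\vec u))=\alpha$, the hypothesis on $\cS$ shows that $d(\vec u)$ is a call of measure at most $\alpha$ with its head in $\cF_\cS$.

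So $d(\vec u)$ is always in $Y$, and it is computable when a strict step was used. We now restore the abstractions on $x_p,\dots,x_1$ one at a time, by the clause defining $Y$, using (C3) to check (b). This gives $d\in Y$.

\item Let $t=(\lambda x\,s)u\vec v$ satisfy (a) and (b). If $t=t^\circ$, the induction hypothesis applies. Otherwise $t$ has no accessible argument, and we examine the steps listed in Lemma \ref{lem-inv}.

The term $t^\circ$ is in $Y$ by (a). A weak step in $u$ clearly preserves (a) and (b). A weak step in $s$ or $\vec v$ induces one weak step from each of the terms mentioned in (a) and (b). So it preserves (a) by the induction hypothesis, and (b) by (C2).

Let finally $t\st t'$. If the step is in $u$, then $t'^\circ$ is computable by (b). Otherwise $t^\circ\st t'^\circ$, and $t'^\circ$ is computable by the induction hypothesis. In both cases, $t'$ is computable by (C3).\qedhere
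\end{itemize}
\end{proof}

It remains to find operations that preserve validity. We omit the index $l$ and assume that all the meta-terms displayed are well typed.

\subsection{Core computability closure}

For meta-terms, write $t\Rrightarrow u$ if $\rho(t)\to^*\rho(u)$ for every valuation $\rho$. This holds for instance if $t=_\eta u$, or if $t=(\lambda\vec x\,u)\vec x$. The operations of Figure \ref{fig-core} are those of \cite{Bla00,Bla16}, restated for our judgments.

\begin{figure}[ht]
\caption{Computability closure operations I\label{fig-core}}
\begin{center}
\fbox{\begin{tabular}{rp{11.3cm}}
(arg)&$\Gamma\vdash l_i$\\
(var)&$\Gamma\vdash x$\\
(app)&if $\Gamma\vdash t$ and $\Gamma\vdash u$, then $\Gamma\vdash tu$\\
(abs)&if $\Gamma\vdash t$ and $x\notin\dom(\Gamma)$, then $\Gamma\vdash\lambda x\,t$\\
(red)&if $\Gamma\vdash t$ and $t\Rrightarrow u$, then $\Gamma\vdash u$\\
(meta)&if $\Gamma\vdash Z[\vec x]$ for distinct variables $\vec x\notin\dom(\Gamma)$, and $\Gamma\vdash\vec u$, then $\Gamma\vdash Z[\vec u]$\\
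(undef)&if $\Gamma\vdash\vec m$ and $\g$ is undefined, then $\Gamma\vdash\g\vec m$\\
(rec)&if $\Gamma\vdash\vec m$ and $l>_\Gamma\g\vec m$, then $\Gamma\vdash\g\vec m$\\
(subterm-acc)&if $\Gamma\vdash\g\vec t$, $\g\vec t$ is of base type and $i\in\Acc(\g)$, then $\Gamma\vdash t_i$\\
(subterm-basic)&if $\Gamma\vdash C[u]$, $u$ has a basic sort, $C$ binds no free variable of $u$ and the hole of $C$ is not below a meta-variable, then $\Gamma\vdash u$
\end{tabular}}
\end{center}
\end{figure}

\begin{lem}
\label{lem-core}
The operations I preserve validity.
\end{lem}

\begin{proof}
Let $(\rho,\vec w,\theta)$ be an environment as in the definition of validity. The cases (arg), (var) and (app) hold by definition. The case (red) follows from (C2), (undef) from Lemma \ref{lem-undef}, and (subterm-acc) from (C1).
\begin{description}
\item[(abs)] For computable $u$, changing the value of $\theta$ at $x$ to $u$ gives another environment. We conclude by (C3).
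\item[(meta)] Change the value of $\theta$ at $\vec x$ to the computable terms $\rho(\vec u)\theta$. The first premise then says that $a_Z\{\vec y\mapsto\rho(\vec u)\theta\}$ is computable. This term reduces to $\rho(Z[\vec u])\theta$.
\item[(rec)] Let $\vec v$ be computable terms such that $\rho(\g\vec m)\theta\,\vec v$ is of base type. This term is a call of measure less than $\mu(\rho(l)\vec w)$, so it is computable.
\item[(subterm-basic)] The term $\rho(u)\theta$ is a closed subterm of $\rho(C[u])\theta$, which is in $\SN$.\qedhere
\end{description}
\end{proof}

When $x\notin\dom(\Gamma)$, these operations let us pass from $\lambda x\,t$ to $t$, and from $tx$ to $t$ if $x\notin\FV(t)$. So the operations (subterm-abs), (subterm-app) and (eta) of \cite{Bla16} are derivable.

\subsection{Handling the arguments of bound variables}

Consider a rule that turns a control operator into a $\ms{catch}$:
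\[\ms C\,(\lambda k\,k\,G[k])\to\ms{catch}\,(\lambda k\,G[k]).\]
Its left-hand side is a Miller pattern of the kind excluded in \cite{Bla16}. Since $k$ occurs in its own argument, $G$ is not accessible in the sense of \cite{Bla00,SKB11,FK19} either. The difficulty is that a value chosen for $k$ in order to extract the argument also changes that argument. A guard lets us test the argument while keeping the original value of $k$ as a reduct.

\begin{figure}[ht]
\caption{Computability closure operations II}
\begin{center}
\fbox{\begin{tabular}{rl}
(subterm-var)&if $\Gamma\vdash x\,t_1\dots t_n$ and $1\le i\le n$, then $\Gamma\vdash t_i$
\end{tabular}}
\end{center}
\end{figure}

\begin{lem}
\label{lem-var}
The operation II preserves validity.
\end{lem}

\begin{proof}
Let $(\rho,\vec w,\theta)$ be an environment as in the definition of validity, and suppose that the closed term $a=\rho(t_i)\theta$ is not computable. Let $x:T_1\To\dots\To T_m\To B$, with $B$ a sort, and put
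\[v=x\theta\qquad\text{and}\qquad v'=\lambda z_1\dots z_m\,\kk_a(z_i,v\vec z).\]
By Lemma \ref{lem-undef} and (C3), $v'$ is computable. Moreover $v'\wk\lambda\vec z\,v\vec z=v$.

Let $\theta'$ be $\theta$ with its value at $x$ changed to $v'$. Since $x$ is not of base type, $x\notin\dom(\Gamma)$ and $(\rho,\vec w,\theta')$ is an environment. By the premise, the term $v'(\rho(\vec t)\theta')\vec\bullet$ of type $B$ is computable. It $\beta$-reduces to a term $\kk_a(\rho(t_i)\theta',u)$. Since $v'\wk v$, we have $\rho(t_i)\theta'\wk^*a$. So a computable term reduces to $\kk_a(a,u)$, which is not in $\SN$. This contradicts (C2).
\end{proof}

\subsection{Handling non-strictly positive types}
\label{sec-cont}

Consider now the following rule, from Hofmann's breadth-first traversal. The closure of \cite[Section 4.6]{Bla16} does not accept it:
\[\ms c:((\ms K\To\ms L)\To\ms L)\To\ms K,\qquad\ms{ex}:\ms K\To\ms L,\qquad\ms{ex}\,(\ms c\,X)\to X\,\ms{ex}.\]
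By (C4), the argument of $X$ only has to be computable below the rank of $\ms c\,X$. Bounds record this information, as size annotations do in \cite{Abe04,Bla18}. The \emph{components} of an argument $l_i$ of base type are $l_i$ itself and, recursively, the accessible arguments of base type of its components.

\begin{figure}[ht]
\caption{Computability closure operations III}
\begin{center}
\fbox{\begin{tabular}{rp{12.5cm}}
(cont)&let $\g\vec s$ be a component of $l_i$, $j\in\Acc(\g)$, and $s_j\vec u$ be of base type; if every $u_k$ has the form $\lambda\vec z\,b$ with $b$ of base type, $\vec z\notin\dom(\Gamma)$ and $\Gamma\cup\{z\mapsto i\mid z\in\vec z\text{ of base type}\}\vdash b$, then $\Gamma\vdash s_j\vec u$
\end{tabular}}
\end{center}
\end{figure}

\begin{lem}
\label{lem-cont}
The operation III preserves validity.
\end{lem}

\begin{proof}
By (C4), $\rho(\g\vec s)$ is computable and its rank $\kappa$ is at most $\|\rho(l_i)\|$. Let $u_k=\lambda\vec z\,b$, and let $\vec v$ be computable terms whose members of base type have rank less than $\kappa$. Changing the value of $\theta$ at $\vec z$ to $\vec v$ gives an environment for the extended bound. By the premise and (C3), $\rho(u_k)\theta\,\vec v$ is computable. So every $\rho(u_k)\theta$ is computable below $\kappa$, and (C4) applies.
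\end{proof}

If calls to $\ms{ex}$ are measured by the rank of their argument, we get $\{z\mapsto1\}\vdash\ms{ex}\,z$ by (rec), then $\emptyset\vdash X(\lambda z\,\ms{ex}\,z)$ by (cont), and $\emptyset\vdash X\,\ms{ex}$ by (red).

\subsection{Handling undeveloped right-hand sides}

In \cite{Bla16}, the redexes created by a substitution are developed in the left-hand side, but not in the right-hand side. The next operation accounts for this, and corresponds to the leaf-$\beta$-expansion of that paper. A context is \emph{inert} if it is generated by
\[K::=[\,]\mid\lambda x\,K\mid\g\,t_1\dots K\dots t_n\qquad(\g\text{ undefined}).\]

\begin{figure}[ht]
\caption{Computability closure operations IV}
\begin{center}
\fbox{\begin{tabular}{rl}
(leaf)&if $K$ is inert and $\Gamma\vdash K[Z[\vec x]]$, then $\Gamma\vdash K[(\lambda\vec y\,Z[\vec y])\vec x]$
\end{tabular}}
\end{center}
\end{figure}

\begin{lem}
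\label{lem-leaf}
The operation IV preserves validity.
\end{lem}

\begin{proof}
Fix a closed valuation $\rho$. Let $t_K$ and $t'_K$ be the images of the two meta-terms under $\rho$. We prove two claims by induction on $K$:
\begin{enumerate}
\item[(a)] if $\theta$ maps each variable to itself or to a computable term, and $t_K\theta\in\SN$, then $t'_K\theta\in\SN$;
\item[(b)] if $\theta$ maps each variable to a computable term, and $t_K\theta$ is computable, then so is $t'_K\theta$.
\end{enumerate}
For $K=[\,]$, use Lemma \ref{lem-sn} and (C3) once for each variable of $\vec y$.

Let $K=\lambda x\,K'$. Claim (a) follows from the induction hypothesis, with $x$ mapped to itself, and Lemma \ref{lem-sn}. Claim (b) follows from the induction hypothesis, with $x$ mapped to any computable term, and (C3).

Let $K$ be headed by $\g$. Claim (a) follows from the induction hypothesis and Lemma \ref{lem-sn}. For (b), apply both terms to computable arguments until a base type is reached. The modified argument is in $\SN$ by (a) for $K'$. If it is accessible, it is computable by (C1) and (b) for $K'$. We conclude by Lemma \ref{lem-undef}.
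\end{proof}

\subsection{The termination theorem}
\label{sec-main}

The \emph{computability closure} $\mathrm{CC}(l)$ is the set of meta-terms $t$ such that $\emptyset\vdash_l t$ is derivable with the operations I to IV.

\begin{thm}
\label{thm-main}
Assume that, for some choice of levels and accessible positions, there is a measure such that:
\begin{itemize}
\item for every $l\to r\in\cR$, we have $r\in\mathrm{CC}(l)$;
\item for every $l\to\g\vec m\in\cS$, we have $l\ge\g\vec m$ and $\vec m\in\mathrm{CC}(l)$.
\end{itemize}
Then no sequence of $\beta$-reductions, $\eta$-conversions, $\cS$-steps and $\cR$-steps on terms over $\cF$ contains infinitely many $\cR$-steps.

In particular, let $\cS=\cE\cup\cE^{-1}$ and let $=_{\cE\eta}$ be the equivalence generated by $\cS$-steps and $\eta$-conversion. Then ${\to_\beta}\cup({=_{\cE\eta}}\cdot{\to_\cR})$ terminates on terms modulo $\alpha$-equivalence, where $\to_\beta$ is ordinary $\beta$-reduction.
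\end{thm}

\begin{proof}
By Lemmas \ref{lem-core} to \ref{lem-leaf}, derivable judgments are valid, so Theorem \ref{thm-valid} gives the first claim. The second follows because $\to_\beta$ terminates.
\end{proof}

An induction on derivations shows that, for every valuation $\rho$ and every derivable $\Gamma\vdash_l t$, the non-local free variables of $\rho(t)$ are free in $\rho(l)$. For (red), steps create no free variable. For (meta), $\rho(Z[\vec x])$ contains all the free variables of $\lambda\vec y\,a_Z$. The other cases are immediate, and the side condition of (rec) plays no role. So the condition on free variables in the definition of instances excludes no step.

\section{Examples of measures}
\label{sec-ex}

\subsection{Structural comparison}

For a computable term $t$ of any type, let $|t|=\|t\vec\bullet\|$, where $t\vec\bullet$ is of base type. By (C2), steps do not increase $|t|$.

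For meta-terms of base type, write $\g\vec s\rhd s'$ if $s_j\vec y\Rrightarrow s'$ for some $j\in\Acc(\g)$ and some variables $\vec y$. Write $l_i\succ_\Gamma m$ if one of the following holds:
\begin{itemize}
\item $m$ is a variable and $\Gamma(m)=i$;
\item $l_i=\lambda\vec x\,s$ and $m=\lambda\vec x\,s'$, with $s\rhd^+s'$.
\end{itemize}
The second case combines the covered subterms of \cite{Bla00} with the structural ordering used in \cite{Bla16}. For instance, $\lambda x\,\ms{sin}\,F[x]\succ\lambda x\,F[x]$ and $\ms{lim}\,F\succ F\,n$.

\begin{lem}
\label{lem-struct}
Let $(\rho,\vec w,\theta)$ be an environment for $l$ and $\Gamma$. If $l_i\Rrightarrow m$, then $|\rho(l_i)|\ge|\rho(m)\theta|$. If $l_i\succ_\Gamma m$ and $\rho(m)\theta$ is computable, then $|\rho(l_i)|>|\rho(m)\theta|$.
\end{lem}

\begin{proof}
The first claim follows from (C2), and the case of a variable holds by definition. In the last case, let $\theta'$ be $\theta$ with $\vec x$ mapped to $\vec\bullet$. By (C2) and (C3), $|\rho(l_i)|=\|\rho(s)\theta'\|$ and $|\rho(m)\theta|=\|\rho(s')\theta'\|$. By (C4) and (C2), each $\rhd$-step decreases the rank.
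\end{proof}

\subsection{Weights for equations with binders}

Let $\cU\subseteq\cF$ be a set of saturated symbols all of whose positions are accessible. \emph{Algebraic} meta-terms are the meta-terms of base type generated by
\[s::=Z[\vec x]\mid\f(\lambda\vec y_1\,s_1,\dots,\lambda\vec y_n\,s_n)\qquad(\vec x\text{ distinct variables},\ \f\in\cU).\]
The occurrences of the form $Z[\vec x]$ are the \emph{leaves} of $s$.

For every $\f\in\cU$, let $p_\f$ be a function on the ordinals $\ge2$ that is strictly increasing in each argument and strictly greater than each argument. Given an ordinal $\ge2$ for each leaf of $s$, let $[s]$ be the value obtained by reading $\f$ as $p_\f$ and ignoring binders. Polynomials built with the natural sum and product are convenient, because these operations obey the laws of a commutative semiring and are strictly increasing.

\begin{dfn}[Weighted system]
The system is \emph{weighted} by $\cU$ if:
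\begin{itemize}
\item every rule $l\to r$ of $\cS$ has algebraic sides and satisfies $[l]\ge[r]$;
\item every rule $l\to r$ of $\cR$ with its head in $\cU$ has algebraic sides and satisfies $[l]>[r]$.
\end{itemize}
The inequalities must hold for all assignments of ordinals $\ge2$ to the meta-variables.
\end{dfn}

We assume this in the rest of the subsection. The symbols outside $\cU$ have no interpretation. As in first-order modularity proofs \cite{Gra94}, we weigh a term headed by such a symbol by looking at its reducts.

Binders add a difficulty. The equation that commutes quantifiers contains the call $\forall(\lambda x\,P[x,y])$, in which $y$ may become any computable term. So weights must not increase when a variable is instantiated, and they must also be invariant when binders are permuted. We obtain both properties by weighing open terms.

Let $\cO$ be the set of terms $t$ of base type such that $t\theta$ is computable whenever $\theta$ maps all variables to computable terms. A \emph{move} is one of the following:
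\begin{itemize}
\item a step;
\item an \emph{instantiation}, from $t$ to $t\{x\mapsto u\}$, with $x\in\FV(t)$ and $u$ computable;
\item a \emph{descent}, from $\f(\vec t)$ with $\f\in\cU$ to a term $t_i\vec y$ of base type, with $\vec y$ distinct and fresh.
\end{itemize}
By (C1) and (C2), $\cO$ is closed under moves. It is also closed under permutations of variables.

\begin{lem}
\label{lem-moves}
No sequence of moves in $\cO$ contains infinitely many strict steps or descents.
\end{lem}

\begin{proof}
Consider a sequence of moves. Up to renaming, each descent introduces variables that have not occurred before. Since steps create no free variable and computable terms are closed, each variable is then instantiated at most once in the whole sequence. Let $\theta$ map each variable to the term by which it is eventually instantiated, and to $\bullet$ if there is none.

Apply $\theta$ to the whole sequence. All the terms become computable. Instantiations become equalities, and steps remain steps of the same kind. By (C4), descents decrease the rank. So the pair $(\|t\theta\|,h(t\theta))$ never increases in the lexicographic order, and it decreases at each strict step and each descent.
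\end{proof}

Call \emph{$0$-moves} the steps and the instantiations, and \emph{$1$-moves} the weak steps. By Lemma \ref{lem-moves}, the following recursive definition is well founded.

\begin{dfn}[Weights]
For $\eps\in\{0,1\}$ and $t\in\cO$, let $w_\eps(t)$ be the least ordinal $\ge2$ such that, for every $t'$ reached from $t$ by zero or more $\eps$-moves:
\begin{enumerate}
\item[(a)] if $\eps=1$ and $t'\st t''$, then $w_\eps(t)>w_\eps(t'')$;
\item[(b)] if $t'=\f(\vec t)$ with $\f\in\cU$, then $w_\eps(t)\ge\widehat w_\eps(t')$.
\end{enumerate}
Here $\widehat w_\eps(\f(\vec t))=p_\f(w_\eps(t_1\vec y_1),\dots,w_\eps(t_n\vec y_n))$, where the $t_i\vec y_i$ are given by descents.
\end{dfn}

Condition (b) is imposed for all choices of fresh variables. The definition is then invariant under permutations of variables, so this choice is irrelevant. Note that $\widehat w_\eps$ is also defined on the calls headed by a symbol of $\cU$, even though they are not yet known to be computable.

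We write $s\langle\vec u\rangle$ for the term obtained by replacing the leaves of an algebraic meta-term $s$ by terms $\vec u$, with capture allowed. In an instance of a rule with algebraic sides, two leaves with the same meta-variable are replaced by terms that differ by a permutation of variables. So they have the same weights.

\begin{lem}
\label{lem-weight}
Let $w=w_\eps$. The following properties hold on $\cO$.
\begin{enumerate}
\item $\eps$-moves do not increase $w$, and strict steps decrease $w_1$.
\item If $t=(\lambda x\,s)y\vec v$ with $y$ a variable, then $w(t)=w(t^\circ)$.
\item If $t$ is headed by a symbol of $\cU$, then $w(t)=\widehat w(t)$. Hence $w(s\langle\vec u\rangle)=[s]$, where the leaves are given the values $w(\vec u)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) holds by definition.

(2) We have $w(t)\ge w(t^\circ)$ by (1). We prove that $w(t^\circ)$ satisfies the conditions defining $w(t)$, by the induction given by Lemma \ref{lem-moves}. Let $t'$ be reached from $t$ by $\eps$-moves. By Lemma \ref{lem-inv}, there are two cases.

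In the first case, $t'$ is reached from $t^\circ$ by $\eps$-moves, and there is nothing to prove. In the second case, $t'=(\lambda x\,s')u'\vec v\,'\neq t'^\circ$, the term $t'^\circ$ is reached from $t^\circ$ by $\eps$-moves, and $u'=y$ if $\eps=1$. Then (b) does not apply. If $\eps=1$ and $t'\st t''$, the step is in $s'$ or $\vec v\,'$, so $t'^\circ\st t''^\circ$. By the induction hypothesis, $w(t'')=w(t''^\circ)<w(t^\circ)$.

(3) We have $w(t)\ge\widehat w(t)$ by (b). We prove the converse by induction on $\gamma=\widehat w(t)$. Let $s\langle\vec u\rangle\in\cO$. The instances of the algebraic subterms of $s$ are in $\cO$, and we evaluate $[s]$ at $w(\vec u)$. Proper subterms have smaller values. So an induction on $s$, using (2), gives:
\begin{enumerate}
\item[(i)] if $s$ is not a leaf, then $\widehat w(s\langle\vec u\rangle)\ge[s]$, with equality if $[s]\le\gamma$;
\item[(ii)] if $[s]<\gamma$, then $w(s\langle\vec u\rangle)=[s]$.
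\end{enumerate}
The inequality in (i) uses (b), and the equalities use the induction hypothesis on $\gamma$.

Let $Y$ be the set of terms $t'\in\cO$ headed by a symbol of $\cU$ and such that $\widehat w(t')\le\gamma$. Let $t'\in Y$. By (1), a step in an argument of $t'$ leads to $Y$, and so does an instantiation if $\eps=0$. If $\eps=1$, a strict step in an argument decreases $\widehat w$. By the induction hypothesis, it leads to a term of weight less than $\gamma$.

Since the symbols of $\cU$ are saturated, a head step goes from $t'=l\langle\vec u\rangle$ to a term $r\langle\vec u\,'\rangle$, and $[l]\le\gamma$ by (i). If the rule is in $\cS$, then $[r]\le\gamma$, and the result is in $Y$ by (i). If it is in $\cR$, then $[r]<\gamma$, and the result has weight less than $\gamma$ by (ii).

So a sequence of $\eps$-moves from $t$ stays in $Y$ until it reaches a term of weight less than $\gamma$, and $\gamma$ satisfies (a) and (b). Therefore $w(t)\le\gamma$. The last claim follows by induction on $s$.
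\end{proof}

\subsection{A syntactic criterion}

We assign to every $\f\in\cF-\cU$ an ordinal $\pi(\f)$, a list of argument positions called its \emph{filter}, and a \emph{status}, lexicographic or multiset. Symbols with the same ordinal must have the same status and filters of the same length.

\begin{thm}
\label{thm-concrete}
Assume that the system is weighted by $\cU$. Assume also that, for every $\f\vec l\to r\in\cR$ with $\f\notin\cU$, the judgment $\emptyset\vdash r$ is derivable when the side condition of (rec) is replaced by the disjunction of:
\begin{itemize}
\item $\g\in\cU$;
\item $\g\notin\cU$ and $\pi(\f)>\pi(\g)$;
\item $\g\notin\cU$, $\pi(\f)=\pi(\g)$, the filters of $\f$ and $\g$ select positions of $\vec l$ and $\vec m$, and the selected $l_i$ are greater than the selected $m_j$ in the lexicographic or multiset extension (according to the status) of the strict relation $\succ_\Gamma$ and the weak relation $\Rrightarrow$.
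\end{itemize}
Then the conclusions of Theorem \ref{thm-main} hold.
\end{thm}

\begin{proof}
For a call $c=\f\vec t$, let
\[\mu(c)=\begin{cases}(0,(\widehat w_0(c),\widehat w_1(c)))&\text{if }\f\in\cU,\\
(1+\pi(\f),(|t_{k_1}|,\dots,|t_{k_q}|))&\text{if }\f\notin\cU\text{ has the filter }k_1\dots k_q.\end{cases}\]
We compare the first components first. The second components are compared lexicographically if $\f\in\cU$, and according to the status otherwise. Condition (M1) follows from (C2) and Lemma \ref{lem-weight}(1). Since $\cF_\cS\subseteq\cU$, condition (M2) follows from the decrease of $w_1$. By Lemma \ref{lem-struct}, the rules with their head outside $\cU$ satisfy the hypothesis of Theorem \ref{thm-main}.

Let now $l\to r$ be a rule with its head in $\cU$, and let $\rho(l)$ be a call. By Lemma \ref{lem-weight}, $\widehat w_\eps(\rho(l))$ is $[l]$ evaluated at the weights $w_\eps$ of the leaves. The same holds for $\rho(r)$ if it is a call. This gives $l\ge r$ for the rules of $\cS$.

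Let $s$ be an algebraic subterm of $r$ that is not a leaf, and is not $r$ itself if the rule is in $\cS$. Then $[l]>[s]$. Suppose that $\rho(s)\theta$ is a call. Its leaves are obtained from those of $\rho(l)$ by permutations and instantiations, which do not increase $w_0$. By Lemma \ref{lem-weight},
\[\widehat w_0(\rho(s)\theta)\le[s]<[l]=\widehat w_0(\rho(l)).\]
Hence $l>_\emptyset s$. Now, the leaves of $l$ are in $\mathrm{CC}(l)$, by opening abstractions and using (subterm-acc). So are the leaves of $r$, by (meta). By (abs) and (rec), every such $s$ is in $\mathrm{CC}(l)$, and so are the arguments of $r$ if the rule is in $\cS$.
\end{proof}

\subsection{Examples of termination proofs}

In the first two examples, $\cS$ contains the equations in both directions.

\begin{itemize}
\item \emph{Formal derivation modulo the semiring laws.} The equations are AC for $+$, AC for $\times$, and $X\times(Y+Z)=X\times Y+X\times Z$. The last one is not linear and does not commute with $\beta$-reduction. Writing $F'$ for $\ms D(\lambda y\,F[y])$, the rules are:
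\[\begin{array}{c}
0+X\to X\qquad 1\times X\to X\qquad 0\times X\to0\\[1mm]
\begin{array}{rcl}
\ms D(\lambda x\,Y)&\to&\lambda x\,0\\
\ms D(\lambda x\,x)&\to&\lambda x\,1\\
\ms D(\lambda x\,\ms{sin}\,F[x])&\to&\lambda x\,F'x\times\ms{cos}\,F[x]\\
\ms D(\lambda x\,F[x]+G[x])&\to&\lambda x\,F'x+G'x\\
\ms D(\lambda x\,F[x]\times G[x])&\to&\lambda x\,F'x\times G[x]+F[x]\times G'x
\end{array}\end{array}\]
Take $\cU=\{0,1,+,\times\}$, with $p_0=p_1=2$, $p_+(x,y)=x+y$ and $p_\times(x,y)=xy$. Let the argument of $\ms{sin}$ be accessible. The recursive calls to $\ms D$ are then smaller for $\succ$. Note that the patterns contain symbols that are both defined and subject to equations.

\item \emph{Prenex forms modulo AC and the commutation of quantifiers.} Individuals have a smaller level than formulas. The equations are AC for $\wedge$ and $\vee$, and the commutation of two $\forall$ and of two $\exists$. For ${\circ}\in\{\wedge,\vee\}$ and $\ms Q\in\{\forall,\exists\}$, with dual $\overline{\ms Q}$, the rules are:
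\[\ms Q(\lambda x\,P[x])\circ X\to\ms Q(\lambda x\,P[x]\circ X)\qquad
\neg\,\ms Q(\lambda x\,P[x])\to\overline{\ms Q}(\lambda x\,\neg P[x]).\]
Take $p_\circ(x,y)=xy$, $p_{\ms Q}(x)=x+1$ and $p_\neg(x)=2x$. We may then add, without interpreting them, G\"odel's recursors at all types and the rule $\ms{inst}\,(\forall(\lambda x\,P[x]))\,Y\to P[Y]$.

\item \emph{System T with control operators.} Let $\bot$ have a smaller level than $\ms N$. For every type $T$, let $\ms C_T:((T\To\bot)\To\bot)\To T$ and $\ms{catch}_T:((T\To\bot)\To T)\To T$. The rules are:
\[\begin{array}{rcl}
\ms{rec}_T\,\ms z\,P\,Q&\to&P\\
\ms{rec}_T\,(\ms s\,X)\,P\,Q&\to&Q\,X\,(\ms{rec}_T\,X\,P\,Q)\\
\ms{rec}_T\,(\ms C_{\ms N}\,F)\,P\,Q&\to&\ms C_T\,(\lambda k\,F\,(\lambda x\,k\,(\ms{rec}_T\,x\,P\,Q)))\\
\ms s\,(\ms C_{\ms N}\,F)&\to&\ms C_{\ms N}\,(\lambda k\,F\,(\lambda x\,k\,(\ms s\,x)))\\
\ms C_{T\To U}\,F\,X&\to&\ms C_U\,(\lambda k\,F\,(\lambda y\,k\,(y\,X)))\\
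\ms C_T\,(\lambda k\,k\,G[k])&\to&\ms{catch}_T\,(\lambda k\,G[k])\\
\ms{catch}_T\,(\lambda k\,X)&\to&X
\end{array}\]
Take $\cU=\emptyset$ and $\Acc(\ms s)=\Acc(\ms C_{\ms N})=\{1\}$. Let $\pi(\ms{catch}_T)=0$ and let $\pi(\ms C_T)$ be the size of $T$, with empty filters. Let $\pi(\ms s)=\pi(\ms{rec}_T)=\omega$, with the filter $1$. The third and fourth rules use (cont), and the sixth uses (subterm-var). Because of the sixth rule, the system lies outside the classes treated in \cite{Bla00,SKB11,Bla16,FK19}. For the related calculus $\lambda\mu^{\mathbf T}$, termination is proved in \cite{GKM13} by a dedicated reducibility and postponement argument.
\end{itemize}

\section{Application to other frameworks}
\label{sec-app}

\subsection{CRSs and HRSs}

A step of a simply typed Combinatory Reduction System \cite{KOR93}, or of an algebraic functional system with meta-variables \cite{FK19}, is a step in our sense. It uses a valuation that performs no further $\beta$-reduction.

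Consider now a Higher-order Rewrite System (HRS) \cite{MN98}, whose left-hand sides need not be patterns. In its rules, read each fully applied free variable $F\vec t$ as $F[\vec t\,]$, after contracting the arguments that are $\eta$-expansions of bound variables. Given a normal substitution $\sigma$, let $\rho(F[\vec t\,])$ be the $\beta$-normal form of $F\sigma\,\rho(\vec t)$. After renaming the free variables of $\sigma$ to non-local ones, this defines a valuation. For each side $s$ of a rule, $\rho(s)$ is $\beta$-normal and $\beta\eta$-equivalent to $s\sigma$. So it is $\eta$-equivalent to the long normal form of $s\sigma$. Every HRS step is therefore a step in our sense, and Theorems \ref{thm-main} and \ref{thm-concrete} apply to HRSs modulo higher-order equations.

\subsection{The relation $\to_{\cR,\beta\eta}$}

In \cite{Bla16}, a rule is a pair of terms $l\to r$ with $l$ a pattern. A step of $\to_{\cR,\beta\eta}$ replaces a term $\eta$-equivalent to the development $\widehat\sigma(l)$ by $r\sigma$.

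We encode such a rule as follows. Each $F\in\FV(l)$ becomes a meta-variable, with as many arguments as the longest application of $F$ in $l$. Let $\widehat l$ be obtained from $l$ by replacing each maximal application $F\vec t$ by $\lambda\vec z\,F[\vec t\nf,\vec z]$. For any term $t$, let $\widetilde t$ be obtained by replacing each $F$ by $\lambda\vec y\,F[\vec y]$. For a valuation $\rho$ and the substitution $\sigma$ such that $F\sigma=\lambda\vec y\,a_F$, we have $\rho(\widehat l)=_\eta\widehat\sigma(l)$ and $\rho(\widetilde t)=t\sigma$. So every step of $\to_{\cR,\beta\eta}$ is a step for the rules $\widehat l\to\widetilde r$.

\begin{cor}
Assume, as in \cite[Theorem 8]{Bla16}, that the arguments of left-hand sides are patterns over undefined symbols, and that every right-hand side is derived by the operations I to VI of that paper, with its syntactic notion of basic type. Assume that there is a measure such that $\widehat l>_\emptyset\widetilde{\g\vec m}$ for every term $\g\vec m$ introduced by (rec). Then ${\to_\beta}\cup{\to_{\cR,\beta\eta}}$ terminates, whether or not $\cR$ is $\beta$- or $\eta$-complete.
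\end{cor}

\begin{proof}
Levels are the ordinal ranks in the ordering on sorts of \cite{Bla16}. Accessible positions are those of \cite{Bla16} for the symbols matched in left-hand sides, and there are none for the other symbols. Its basic types are then basic by Lemma \ref{lem-basic}.

We show that $\widetilde t\in\mathrm{CC}(\widehat l)$ by induction on the derivation of $t$. For (arg), we pass from $\widehat l_i$ to $\widetilde l_i$ by (leaf) and (red). For (red), a step from $t$ to $u$ gives $\widetilde t\Rrightarrow\widetilde u$, by stability under substitution. Every other operation is among the operations I or derivable from them. Theorem \ref{thm-main} concludes.
\end{proof}

The encoding also makes sense when patterns contain defined symbols or applied bound variables, and Theorem \ref{thm-main} applies whenever $\widetilde r\in\mathrm{CC}(\widehat l)$. In that case, however, (leaf) does not always provide the undeveloped copy $\widetilde l_i$.

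\subsection{Static dependency pairs}

Measures are defined on terms that may contain guards. When $\cS=\emptyset$, the existence of a measure follows from a condition on terms over $\cF$, in the style of \cite{AG00,SKB11,FK19}.

Let $\mathcal P$ be a set of pairs $(l,\g\vec m)$. A \emph{$\mathcal P$-chain} is a sequence $c_0,c_1,\dots$ of closed terms of base type, headed by symbols of $\cF$ and with their arguments in $\SN$, that has the following property. Each $c_n$ reduces, by steps in its arguments, to a term $\rho(l)\vec w$, and $c_{n+1}=\rho(\g\vec m)\theta\,\vec v$, for some $(l,\g\vec m)\in\mathcal P$, some closed $\rho$ and some $\theta,\vec w,\vec v$.

\begin{cor}
\label{cor-chain}
Let $\cS=\emptyset$. Assume that every right-hand side is derivable when the side condition of (rec) is replaced by $(l,\g\vec m)\in\mathcal P$. If there is no infinite $\mathcal P$-chain over $\cF$, then the conclusions of Theorem \ref{thm-main} hold.
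\end{cor}

\begin{proof}
If $\rho$ is a valuation, then so is $e\circ\rho$. Hence erasure maps a step to a step over $\cF$ or to an equality. It also preserves $\SN$, since $t\wk^*e(t)$. So an infinite chain of calls would erase to an infinite chain over $\cF$.

The relation that links $c_n$ to $c_{n+1}$ is therefore well founded on calls. Let $\mu(c)$ be the ordinal rank of $c$ for this relation. Then (M1) holds, (M2) is void, and $l>_\Gamma\g\vec m$ for all $(l,\g\vec m)\in\mathcal P$ and all $\Gamma$.
\end{proof}

Every subterm that is accessible in the sense of \cite{FK19} is derivable by the operations I and II. The operation II removes both conditions that \cite{FK19} imposes on the arguments of a bound variable.

\section{Conclusion}

We have shown that one computability closure handles higher-order matching and equations together, for arbitrary left-hand sides and for equations with binders. Treating $\beta$-steps and equational steps as weak removes the need for commutation properties. Guards make every argument of a bound variable accessible. Weights on open terms confine the interpretation to the equational part of the system.

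The criterion is only a sufficient condition, and we do not claim that it subsumes the path orderings of \cite{JR15,NM25}. Several questions remain.

\begin{itemize}
\item Lemma \ref{lem-var} depends very little on the closure. It would be interesting to know whether the same operation can be added to these orderings.
\item In Theorem \ref{thm-concrete}, the rules headed by an equational symbol must be algebraic and must admit a monotone interpretation. Theorem \ref{thm-main} has no such restriction, but we have no general construction of measures beyond this case.
\item Collapsing equations, such as $X+0=X$, can only be used as oriented rules.
\item We have only considered simple types. Polymorphic and dependent types remain to be studied.
\end{itemize}

\begin{thebibliography}{INVY17}

\bibitem[Abe04]{Abe04} A. Abel. Termination checking with types. \emph{RAIRO Theoretical Informatics and Applications}, 38(4), 2004.

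\bibitem[AG00]{AG00} T. Arts and J. Giesl. Termination of term rewriting using dependency pairs. \emph{Theoretical Computer Science}, 236, 2000.

\bibitem[BJO02]{BJO02} F. Blanqui, J.-P. Jouannaud and M. Okada. Inductive-data-type systems. \emph{Theoretical Computer Science}, 272, 2002.

\bibitem[Bla00]{Bla00} F. Blanqui. Termination and confluence of higher-order rewrite systems. In \emph{Proc. of RTA}, 2000. arXiv:cs/0610064.

\bibitem[Bla03]{Bla03} F. Blanqui. Rewriting modulo in deduction modulo. In \emph{Proc. of RTA}, 2003. arXiv:cs/0610071.

\bibitem[Bla07]{Bla07} F. Blanqui. Computability closure: ten years later. In \emph{Rewriting, Computation and Proof}, LNCS 4600, 2007. arXiv:0707.1372.

\bibitem[Bla16]{Bla16} F. Blanqui. Termination of rewrite relations on $\lambda$-terms based on Girard's notion of reducibility. \emph{Theoretical Computer Science}, 611, 2016. arXiv:1509.00649.

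\bibitem[Bla18]{Bla18} F. Blanqui. Size-based termination of higher-order rewriting. \emph{Journal of Functional Programming}, 28, 2018. arXiv:1802.06603.

\bibitem[FK19]{FK19} C. Fuhs and C. Kop. A static higher-order dependency pair framework. In \emph{Proc. of ESOP}, 2019. arXiv:1902.06733.

\bibitem[GK01]{GK01} J. Giesl and D. Kapur. Dependency pairs for equational rewriting. In \emph{Proc. of RTA}, 2001.

\bibitem[GKM13]{GKM13} H. Geuvers, R. Krebbers and J. McKinna. The $\lambda\mu^{\mathbf T}$-calculus. \emph{Annals of Pure and Applied Logic}, 164(6), 2013. arXiv:1204.0347.

\bibitem[GLT89]{GLT89} J.-Y. Girard, Y. Lafont and P. Taylor. \emph{Proofs and Types}. Cambridge University Press, 1989.

\bibitem[Gra94]{Gra94} B. Gramlich. Generalized sufficient conditions for modular termination of rewriting. \emph{Applicable Algebra in Engineering, Communication and Computing}, 5, 1994.

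\bibitem[Ham22]{Ham22} M. Hamana. Modular termination for second-order computation rules and application to algebraic effect handlers. \emph{Logical Methods in Computer Science}, 18(2), 2022. arXiv:1912.03434.

\bibitem[INVY17]{INVY17} J. Iborra, N. Nishida, G. Vidal and A. Yamada. Relative termination via dependency pairs. \emph{Journal of Automated Reasoning}, 58, 2017.

\bibitem[JR15]{JR15} J.-P. Jouannaud and A. Rubio. Normal higher-order termination. \emph{ACM Transactions on Computational Logic}, 16(2), 2015.

\bibitem[KOR93]{KOR93} J. W. Klop, V. van Oostrom and F. van Raamsdonk. Combinatory reduction systems: introduction and survey. \emph{Theoretical Computer Science}, 121, 1993.

\bibitem[Men91]{Men91} N. P. Mendler. Inductive types and type constraints in the second-order lambda calculus. \emph{Annals of Pure and Applied Logic}, 51, 1991.

\bibitem[Mil91]{Mil91} D. Miller. A logic programming language with lambda-abstraction, function variables, and simple unification. \emph{Journal of Logic and Computation}, 1(4), 1991.

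\bibitem[MN98]{MN98} R. Mayr and T. Nipkow. Higher-order rewrite systems and their confluence. \emph{Theoretical Computer Science}, 192, 1998.

\bibitem[NM25]{NM25} J. Niederhauser and A. Middeldorp. The computability path order for beta-eta-normal higher-order rewriting. arXiv:2505.20121, 2025.

\bibitem[Pol96]{Pol96} J. van de Pol. \emph{Termination of Higher-order Rewrite Systems}. PhD thesis, Utrecht University, 1996.

\bibitem[SKB11]{SKB11} S. Suzuki, K. Kusakari and F. Blanqui. Argument filterings and usable rules in higher-order rewrite systems. arXiv:1109.4357, 2011.

\bibitem[Tai67]{Tai67} W. W. Tait. Intensional interpretations of functionals of finite type I. \emph{Journal of Symbolic Logic}, 32(2), 1967.

\bibitem[Wal98]{Wal98} D. Walukiewicz. A total AC-compatible reduction ordering on higher-order terms. In \emph{Proc. of ICALP}, 1998.

\end{thebibliography}

\end{document}
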